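\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vol}{Vol}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb{CP}}}
\def\RP{{\mathbb{RP}}}
\def\fa{{\mathfrak a}}
\def\fr{{\mathfrak r}}
\def\fk{{\mathfrak k}}

\begin{document}

\title{Einstein Metrics, Del Pezzo Surfaces, and Antipodal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that exactly 15 compact oriented $4$-manifolds admit Einstein
metrics with $\det(W^+)>0$, and that on each of them these metrics form one
component of the Einstein moduli space. We give a simpler proof. His four case
studies, and the real algebraic geometry they draw on, are replaced by an
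elementary argument about at most three antipodal pairs of points in
$S^2\times S^2$.
\end{abstract}

\section{Introduction}

An {\em Einstein metric} is a Riemannian metric $h$ whose Ricci tensor equals
$\lambda h$ for a constant $\lambda$ \cite{bes}. For a compact connected
manifold $M$ without boundary, such metrics are organized into the moduli space
$$\mathscr{E}(M)=\{\mbox{Einstein metrics on }M\}/(\Diff(M)\times\RR^+),$$
which we give the quotient of the $C^\infty$ topology. Even a single component
of this space is usually hard to describe.

In dimension four, one can isolate components by means of the Weyl curvature.
If $M^4$ is oriented, the Hodge star splits the $2$-forms as
$\Lambda^+\oplus\Lambda^-$, and the trace-free part of the $\Lambda^+$-block of
the curvature operator is the {\em self-dual Weyl curvature}
$W^+:\Lambda^+\to\Lambda^+$. A conformal change multiplies this endomorphism by
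a positive function. On a K\"ahler surface of scalar curvature $s$, its
eigenvalues are $s/6,-s/12,-s/12$, the first being that of the K\"ahler form,
so that
\begin{equation}\label{det}
\det(W^+)=s^3/864 .
\end{equation}
Any metric conformal to a K\"ahler metric with $s>0$ thus has $\det(W^+)>0$.

Einstein metrics of this kind live on the {\sf del Pezzo surfaces}, the compact
complex surfaces with $c_1>0$, whose ten diffeotypes are $S^2\times S^2$ and
$\CP_2\#m\overline{\CP}_2$, $0\le m\le 8$. Extending work of Derdzi\'nski
\cite{derd}, Wu \cite{wu} and LeBrun \cite{lebdet} showed that there are no
other simply connected examples. LeBrun \cite{leb} then treated arbitrary
fundamental groups. Let $\mathscr{E}_{\det}(M)\subset\mathscr{E}(M)$ consist of
the points represented by metrics with $\det(W^+)>0$ everywhere. Our purpose is
to reprove his two theorems.

\begin{main}[LeBrun]\label{alpha}
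Up to diffeomorphism, precisely 15 compact oriented $4$-manifolds $M$ have
$\mathscr{E}_{\det}(M)\neq\varnothing$. For each of them,
$\mathscr{E}_{\det}(M)$ is connected, and is a connected component of
$\mathscr{E}(M)$.
\end{main}

To name the five that are not simply connected, identify $S^2$ with $\CP_1$,
let $\fa(z)=-1/\bar z$ be the antipodal map, let $\fr(z)=1/\bar z$ be the
equatorial reflection, and put
$$Z=S^2\times S^2,\qquad \mathscr{P}=Z/\langle\fa\times\fr\rangle,\qquad
\mathscr{Q}=Z/\langle\fa\times\fa\rangle .$$

\begin{main}[LeBrun]\label{beta}
A compact oriented $4$-manifold $M$ with $\pi_1(M)\neq0$ carries an Einstein
metric with $\det(W^+)>0$ exactly when it is orientedly diffeomorphic to
$\mathscr{P}$ or to $\mathscr{Q}\#k\overline{\CP}_2$ with $0\le k\le3$. Every
such metric lifts to a K\"ahler-Einstein metric on a del Pezzo surface that
doubly covers $M$, with deck transformation a free anti-holomorphic involution.
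\end{main}

The proof in \cite{leb} uses a different model for each value of $b_2(M)$: a
product of spheres, a conjugated Cremona transformation together with the
symmetries of Siu's metric, a real pencil of quadrics, and a double plane
branched along a real quartic. It relies on the literature on real del Pezzo
surfaces \cite{wall,russo} and on the moduli of real quartics. We keep the
general theorems on Einstein metrics that underlie \cite{leb}, listed as
(I)--(IV) below, but quote nothing from real algebraic geometry and nothing
from \cite{leb} itself.

Instead, we show that every double cover, except that of $\mathscr{P}$, is the
blow-up of $Z$ at $k\le3$ antipodal pairs $\pm(x_i,y_i)$. The
diffeotype can then be read off at once. The real issue is connectedness, since
the admissible configurations are separated by walls. These walls turn out to be
$$\langle x_i,x_j\rangle=\langle y_i,y_j\rangle ,$$
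and so are {\em linear} in the Gram matrices of the $x_i$ and the $y_i$. A
straight-line homotopy shows that one chamber is connected, and obvious
symmetries carry every other chamber to it.

The facts we prove about real surfaces are themselves classical. Their birational
theory goes back to Comessatti \cite{com}, and their deformation classes are
described in \cite{wall,dik,dk}. Our Proposition \ref{down} is a direct special
case of the minimal model arguments in Koll\'ar's notes \cite[\S\S1, 3]{kol},
and the exchange of $\fa\times\fr$ for $\fa\times\fa$ appears there and in
\cite{russo,leb}. Lemma \ref{ample} is a version of the usual general position
criterion, Lemma \ref{mid} is Cartan's midpoint argument, and Lemma \ref{cont}
is standard. What we have not found elsewhere is the Gram matrix argument of
Proposition \ref{chamber}.

The theorems are proved in \S\ref{mainline}, after the preparations that occupy
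the rest of \S\ref{double}. An extension is recorded in \S\ref{last}.

\section{Del Pezzos and Free Involutions}\label{double}

A del Pezzo surface of degree $d=c_1^2$ is either $Z$, or the blow-up of
$\CP_2$ at $9-d\le8$ points in general position, which is a non-empty
Zariski-open condition. Contracting a $(-1)$-curve on it gives another del Pezzo
surface \cite[Chapter 8]{dol}. We call the one- and two-point blow-ups of
$\CP_2$ {\em exceptional}, and call a K\"ahler-Einstein metric {\em normalized}
if $\lambda=1$. Besides textbook material, we use the following results.

\begin{enumerate}[(I)]
\item {\rm (\cite{wu}, \cite[Proposition 2.3]{lebdet})} If a compact oriented
Einstein $4$-manifold $(M,h)$ has $\det(W^+)>0$, then $|\pi_1(M)|\le2$. Its
universal cover is a del Pezzo surface, with the complex orientation, on which
the lift of $h$ is conformally K\"ahler.

\item {\rm (\cite[Theorem A]{lebuniq})} On a non-exceptional del Pezzo surface,
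every conformally K\"ahler, Einstein metric is K\"ahler-Einstein. Each
exceptional surface has exactly one conformally K\"ahler, Einstein metric up to
isometry and scale, and it is conformal to a K\"ahler metric with $s>0$
\cite{page,derd,clw}.

\item {\rm (\cite{tian,oss})} Every non-exceptional del Pezzo surface has a
normalized K\"ahler-Einstein metric.

\item {\rm (\cite{mats,bm})} Let $g$ be a normalized K\"ahler-Einstein metric on
a del Pezzo surface $(X,J)$, and let $\fk$ be its algebra of Killing fields.
Solutions of $d^*d\varphi=2\varphi$ have holomorphic gradient. The group
$\mathrm{Aut}_0(X)$ is the complexification of $\mathrm{Isom}_0(g)$, and it acts
transitively on the normalized K\"ahler-Einstein metrics. By polar
decomposition, each of these is therefore $(e^Y)^*g$ for exactly one
$Y\in J\fk$, where $e^Y$ is the time-one flow of $Y$.
\end{enumerate}

By a {\em free pair} $(X,\sigma)$ we mean a del Pezzo surface together with an
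anti-holomorphic involution that has no fixed point.

\begin{prop}\label{cover}
If $\pi_1(M)\neq0$ in {\rm (I)}, the cover $X$ and its deck transformation
$\sigma$ form a free pair.
\end{prop}

\begin{proof}
By \eqref{det}, the K\"ahler form spans the positive eigenspace of $W^+$. This
line is preserved by $\sigma$, and determines $J$ up to sign, so
$\sigma_*J=\pm J$. If $\sigma$ were holomorphic, $M$ would be a complex surface
with $2\chi(\mathcal{O}_M)=\chi(\mathcal{O}_X)=1$, which is impossible.
\end{proof}

We will twice use a parity principle: {\em if $\sigma$ exchanges two distinct
irreducible curves, or preserves each of them, their intersection number is
even.} Indeed, $\sigma$ pairs off the intersection points, and preserves their
multiplicities.

\subsection{Blowing Down}

Write $-q$ for the image of $q\in Z$ under $\fa\times\fa$. Given
$p=(p_1,\dots,p_k)\in Z^k$ such that the $2k$ points $\pm p_i$ are distinct, let
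$X_p$ be the blow-up of $Z$ at these points, and let $\sigma_p$ be the lift of
$\fa\times\fa$. This involution is free, and its quotient is $\mathscr{Q}$ blown
up at $k$ points:
\begin{equation}\label{quot}
X_p/\langle\sigma_p\rangle\approx\mathscr{Q}\#k\overline{\CP}_2 .
\end{equation}

\begin{prop}\label{down}
Every free pair is isomorphic to $(Z,\fa\times\fr)$, or to some
$(X_p,\sigma_p)$ with $0\le k\le3$.
\end{prop}

\begin{proof}
Let $(X,\sigma)$ have degree $d$. Since $\sigma$ is free, $\chi(X)=12-d$ is
even, so $d\in\{2,4,6,8\}$. No $(-1)$-curve is $\sigma$-invariant. Otherwise,
contracting it would give an anti-holomorphic involution with an isolated fixed
point, whereas the fixed set of such an involution is a real surface. This
excludes the one-point blow-up of $\CP_2$, which has a unique $(-1)$-curve. Thus
$X=Z$ if $d=8$.

If $d\le6$, we claim that some $(-1)$-curve $E$ is disjoint from $\sigma E$. If
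not, then $n=E\cdot\sigma E\ge2$ for every $E$, by parity. The Hodge index
theorem gives
$$d\,(2n-2)=c_1^2\,(E+\sigma E)^2\le\big(c_1\cdot(E+\sigma E)\big)^2=4 .$$
Equality must hold, so $d=2$ and $[E]+[\sigma E]=c_1$. Now $\sigma$ reverses the
orientations of curves, and the $(-1)$-curves span $H_2(X,\RR)\cong\RR^8$. Hence
$\sigma_*A=A-(c_1\cdot A)\,c_1$ for all $A\in H_2(X,\RR)$. The Lefschetz number
of $\sigma$ is then $1+6+1\neq0$, a contradiction.

Contracting $E$ and $\sigma E$ yields a free pair of degree $d+2$, so we reach
$Z$ in $k\le3$ steps. The induced involution of $Z$ cannot exchange the two
rulings, since a map $(x,y)\mapsto(f(y),f^{-1}(x))$ has fixed points. It is
therefore a product of anti-holomorphic involutions of $\CP_1$, each conjugate
to $\fa$ or $\fr$. Being free, it may be taken to be $\fa\times\fa$ or
$\fa\times\fr$.

Suppose it is $\fa\times\fr$, with $k\ge1$. The last contraction $X'\to Z$ blows
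up two points $(x,y)$ and $(\fa x,\fr y)$. Here $y\neq\fr y$, or else the proper
transform $C$ of $\CP_1\times\{y\}$ would have $c_1\cdot C=0$. Using M\"obius
maps that commute with $\fa$ and $\fr$ respectively, we move the two points to
$(0,0)$ and $(\infty,\infty)$. Then $X'$ is the closure of $\{w=zu\}$ in
$(\CP_1)^3$, mapped to $Z$ by $(z,w)$, and the involution sends $u=w/z$ to
$-1/\bar u$. The other projection $(z,u):X'\to Z$ is the blow-up of $(0,\infty)$
and $(\infty,0)$, and it induces $\fa\times\fa$. We use this contraction instead.

Finally, no blown-up point lies on an earlier exceptional curve, since the
proper transform $C$ of that curve would have $c_1\cdot C\le0$. So $X$ is the
blow-up of $Z$ at $k$ distinct antipodal pairs.
\end{proof}

\subsection{Configurations of Antipodal Pairs}

Let $k=2$ or $3$, and write $p_i=(x_i,y_i)$, where $x_i$ and $y_i$ are unit
vectors in $\RR^3$. By a {\em graph} we mean the graph in $Z$ of a M\"obius map.
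It is an irreducible curve of bidegree $(1,1)$.

\begin{lem}\label{ample}
The surface $X_p$ is del Pezzo if and only if
\begin{enumerate}[{\rm (a)}]
\item $x_i\neq\pm x_j$ and $y_i\neq\pm y_j$ whenever $i\ne j$; and
\item no four of the points $\pm p_i$ lie on a graph.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subset Z$ be an irreducible curve of bidegree $(a,b)$, with multiplicity
$m_q$ at each blown-up point $q$. Its proper transform $D$ satisfies
$$c_1\cdot D=2(a+b)-\textstyle\sum_q m_q .$$
If (a) or (b) fails, a ruling or a graph therefore gives $c_1\cdot D\le0$.

Conversely, assume (a) and (b). Since $c_1^2=8-2k>0$, and $c_1$ is positive on
the exceptional curves of the blow-up, Nakai's criterion reduces us to proving
that $c_1\cdot D>0$ for every $C$. By (a), any three of the points lie on a
graph. If $C$ is one of these graphs, then $c_1\cdot D=1$ by (b). Otherwise,
intersecting $C$ with them shows that any three of the $m_q$ have sum at most
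$a+b$. Averaging, we get $\sum_q m_q\le\frac{2k}{3}(a+b)$.

Thus $c_1\cdot D>0$ unless $k=3$ and every $m_q$ equals $m=(a+b)/3$. In that
case $c_1\cdot D=0$, and adjunction gives
$$-2\le D^2=2ab-6m^2\le-\tfrac32m^2 ,$$
so $m=1$. The curve $\sigma_pD$ has the same class as $D$, and $D^2<0$, so
$\sigma_pD=D$. But then $C$ and the diagonal of $Z$ are both invariant under
$\fa\times\fa$, and have intersection number $a+b=3$. This violates parity.
\end{proof}

Now set
$$\delta_{ij}=\langle x_i,x_j\rangle-\langle y_i,y_j\rangle,\qquad
\Omega_k=\{p\in Z^k:\ \delta_{ij}>0\mbox{ for all }i<j\},$$
and let $\mathcal{U}_k\subset\Omega_k$ be the subset where (a) and (b) hold.

\begin{prop}\label{chamber}
For $k=2,3$, the set $\mathcal{U}_k$ is open, non-empty and connected. Every
free pair of degree $8-2k$ is isomorphic to $(X_p,\sigma_p)$ for some
$p\in\mathcal{U}_k$.
\end{prop}

\begin{proof}
We first locate the walls. Assuming (a),
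\begin{equation}\label{wall}
\pm p_i,\ \pm p_j\mbox{ lie on a graph}\quad\Longleftrightarrow\quad\delta_{ij}=0 .
\end{equation}
Indeed, if $\delta_{ij}=0$, a rotation takes $x_i,x_j$ to $y_i,y_j$, and its
graph contains all four points. Conversely, if the graph of $f$ contains them,
then the M\"obius maps $f$ and $\fa f\fa$ agree at four points. So $f$ commutes
with $\fa$, and is therefore a rotation, whence $\delta_{ij}=0$.

By Proposition \ref{down}, Lemma \ref{ample} and \eqref{wall}, a free pair of
degree $8-2k$ is some $(X_p,\sigma_p)$ satisfying (a) and (b), with all
$\delta_{ij}\ne0$. Two moves leave its isomorphism class unchanged. Exchanging
the factors of $Z$ reverses the sign of every $\delta_{ij}$, while replacing
$p_l$ by $-p_l$ reverses the sign of those that involve the index $l$. When
$k=2$, either move suffices to make $\delta_{12}>0$. When $k=3$, use the first to
make $\delta_{12}\delta_{13}\delta_{23}>0$. Then use the second, which preserves
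this product, to make $\delta_{12}$ and $\delta_{13}$ positive. In both cases we
arrive in $\mathcal{U}_k$.

Next, $\Omega_k$ is connected. Given $p\in\Omega_k$, let $A$ be the $3\times k$
matrix with columns $x_i$, and let $G=A^TA$ be their Gram matrix. Since $k\le3$,
we can write $A=UG^{1/2}$ with $U^TU=I$. Let $\mathbf{1}$ be the $k\times k$
matrix all of whose entries are $1$, and put
$$G_t=(1-t)\,G+t\,\mathbf{1},\qquad A_t=UG_t^{1/2},\qquad 0\le t\le1 .$$
Each $G_t$ is positive semi-definite with unit diagonal. The columns of $A_t$ are
thus unit vectors, which vary continuously and have Gram matrix $G_t$. Their
inner products are non-decreasing in $t$, so with the $y_i$ held fixed we obtain
a path in $\Omega_k$. It ends in the subset of $\Omega_k$ where
$x_1=\dots=x_k$. This subset is
$$S^2\times\{(y_1,\dots,y_k):\mbox{ the }y_i\mbox{ are distinct}\},$$
which is non-empty and connected. Hence so is $\Omega_k$.

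Finally, we obtain $\mathcal{U}_k$ from $\Omega_k$ by deleting, in turn, finitely
many closed submanifolds of codimension two. This is clear for (a). As for (b),
the quadruples $\{\pm p_i,\pm p_j\}$ impose no condition, by \eqref{wall}. Any
other quadruple contains exactly one point $\epsilon p_l$ from some pair
$\pm p_l$. Its remaining three points determine a M\"obius map $f$, which depends
smoothly on the $p_i$ with $i\ne l$. The locus to be deleted is
$y_l=\epsilon f(\epsilon x_l)$, and this has codimension two. Such deletions
leave a manifold non-empty and connected.
\end{proof}

For $k=0$ or $1$, there is just one $(X_p,\sigma_p)$ up to isomorphism, because
$\mathbf{SO}(3)\times\mathbf{SO}(3)$ acts transitively on $Z$ and commutes with
$\fa\times\fa$. It is a free pair, being a blow-down of one with $k=2$.

\subsection{Invariant K\"ahler-Einstein Metrics}

\begin{lem}\label{mid}
Every free pair $(X,\sigma)$ has a $\sigma$-invariant normalized
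K\"ahler-Einstein metric. It is unique up to automorphisms that commute with
$\sigma$.
\end{lem}

\begin{proof}
By Proposition \ref{down}, $X$ is not exceptional, so (III) provides a normalized
K\"ahler-Einstein metric $g$. Since $\sigma^*g$ is another, (IV) gives
$\sigma^*g=(e^Y)^*g$ with $Y\in J\fk$. Thus $\sigma=\theta e^Y$, where $\theta$
is an anti-holomorphic isometry of $g$; in particular, $\theta_*$ preserves
$J\fk$. Now
$$\sigma=\sigma^{-1}=e^{-Y}\theta^{-1}=\theta^{-1}e^{-\theta_*Y},$$
so the uniqueness in (IV) forces $\theta_*Y=-Y$. Hence
$e^{Y/2}\sigma=\theta e^{Y/2}$, and the midpoint $(e^{Y/2})^*g$ is
$\sigma$-invariant.

If instead $g$ and $g'=(e^Y)^*g$ are both invariant, then $\sigma_*Y\in J\fk$
and $g'=\sigma^*g'=(e^{\sigma_*Y})^*g$. Therefore $\sigma_*Y=Y$, and $e^Y$
commutes with $\sigma$.
\end{proof}

\begin{lem}\label{cont}
In a smooth family $(X,J_t)$ of del Pezzo surfaces of degree at most $4$, the
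normalized K\"ahler-Einstein metrics are unique, and depend continuously on $t$.
\end{lem}

\begin{proof}
A holomorphic vector field on such a surface descends to one on $\CP_2$ with
four zeros in general position, and so vanishes. Existence and uniqueness thus
follow from (III) and (IV). Let $\omega$ be the K\"ahler-Einstein form at
$t=t_0$, and let $\rho_t$ be the Ricci form of the volume form $\omega^2$ with
respect to $J_t$, so that $\rho_{t_0}=\omega$. For $t$ near $t_0$, any
$C^2$-small solution of
$$\log\frac{(\rho_t+i\partial_t\bar\partial_t\varphi)^2}{\omega^2}+\varphi=0$$
yields a normalized K\"ahler-Einstein form
$\rho_t+i\partial_t\bar\partial_t\varphi$. The linearization at the solution
$(t,\varphi)=(t_0,0)$ is $1-\frac12d^*d$, which is invertible by (IV). The
implicit function theorem and elliptic regularity now give a smooth family of
solutions near $t_0$.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{mainline}

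\noindent{\sf Proof of Theorem \ref{beta}.}
Let $(M,h)$ be Einstein, with $\det(W^+)>0$ and $\pi_1(M)\ne0$. By Propositions
\ref{cover} and \ref{down}, $M$ is the quotient of $(Z,\fa\times\fr)$ or of some
$(X_p,\sigma_p)$ with $k\le3$. By \eqref{quot}, it is therefore $\mathscr{P}$ or
$\mathscr{Q}\#k\overline{\CP}_2$. The cover is not exceptional, so the lift of
$h$ is K\"ahler-Einstein by (II).

Conversely, Proposition \ref{chamber} and the remark after it show that each
$\mathscr{Q}\#k\overline{\CP}_2$, $k\le3$, is the quotient of a free pair, as
$\mathscr{P}$ is by definition. The metric of Lemma \ref{mid} descends to the
quotient, and has $\det(W^+)>0$ by \eqref{det}. \hfill$\Box$

\bigskip

\noindent{\sf Proof of Theorem \ref{alpha}.}
{\em The count.} By (I)--(III) and \eqref{det}, the simply connected examples are
exactly the ten del Pezzo diffeotypes. Theorem \ref{beta} adds five manifolds,
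and $b_2$ distinguishes all of these except $\mathscr{P}$ and $\mathscr{Q}$.
Let $L\to\RP^2$ be the tautological line bundle, with $w_1(L)=\xi$. Then
$\mathscr{P}$ and $\mathscr{Q}$ are the sphere bundles of $L\oplus\RR^2$ and
$L\oplus L\oplus L$. Since $w(\RP^2)=(1+\xi)^3$, their total Stiefel-Whitney
classes are the pull-backs of $(1+\xi)^4=1$ and $(1+\xi)^6=1+\xi^2$. The diagonal
of $Z$ gives a section of $\mathscr{Q}\to\RP^2$, so
$w_2(\mathscr{Q})\neq0=w_2(\mathscr{P})$. The total is therefore 15.

\smallskip

{\em Connectedness.} Suppose first that $\pi_1(M)\ne0$. By Theorem \ref{beta} and
Lemma \ref{mid}, each free pair with quotient $M$ determines one point of
$\mathscr{E}_{\det}(M)$, and every point arises in this way. For $\mathscr{P}$,
$\mathscr{Q}$ and $\mathscr{Q}\#\overline{\CP}_2$, there is only one such pair.
For $\mathscr{Q}\#k\overline{\CP}_2$ with $k=2,3$, Proposition \ref{chamber}
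joins any two pairs by a smooth path in $\mathcal{U}_k$. Along this path, the
quotients $X_p/\langle\sigma_p\rangle$ form a smooth fiber bundle over an
interval. After trivializing it, Lemma \ref{cont} gives a path of Einstein
metrics on $M$ with $\det(W^+)>0$.

The simply connected case, due to \cite{lebdet}, is similar. If $M$ is
exceptional, $\mathscr{E}_{\det}(M)$ is a point by (I) and (II). Otherwise, it
consists of the K\"ahler-Einstein metrics of the del Pezzo surfaces diffeomorphic
to $M$. If $d\ge5$, there is only one such surface, and (IV) again gives a point.
If $d\le4$, the configurations of $9-d$ points in general position in $\CP_2$
form a connected manifold, and Lemma \ref{cont} applies.

\smallskip

{\em The component.} On the space of Einstein metrics on $M$, consider the
continuous, scale-invariant function
$$\mu(h)=\Vol(h)^{3/2}\,\min_M\det(W^+_h).$$
It takes only finitely many positive values. For exceptional $M$, this follows
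from the uniqueness in (II). In all other cases, a metric with $\mu>0$ has
K\"ahler-Einstein universal cover, with $s>0$. It thus satisfies \eqref{det} and
$s^2\Vol=32\pi^2(2\chi+3\tau)(M)$, where $\tau$ is the signature, and these
equations determine $\mu$.

The set $S=\{\mu>0\}$ is therefore both open and closed. It is invariant under
orientation-preserving diffeomorphisms, so the preimage of
$\mathscr{E}_{\det}(M)$ is either $S$, or $S\cup\phi^*S$ for an
orientation-reversing diffeomorphism $\phi$. Hence $\mathscr{E}_{\det}(M)$ is
open and closed in $\mathscr{E}(M)$. As it is non-empty and connected, it is a
component. \hfill$\Box$

\section{A Related Result}\label{last}

LeBrun \cite{lebdet,leb} observed that the hypothesis $\det(W^+)>0$ can be
relaxed. A recent preprint of Catino and Dameno \cite{cd}, not used above, goes
further. It shows that if the largest eigenvalue of $W^+$ is everywhere simple on
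a compact oriented Einstein $4$-manifold, then the metric, or its lift to a
double cover, is conformal to a K\"ahler metric with $s>0$. By \eqref{det}, their
theorem has the following consequence.

\begin{cor}
Theorems \ref{alpha} and \ref{beta} remain true if the condition $\det(W^+)>0$ is
replaced by simplicity of the largest eigenvalue of $W^+$ at every point.
\end{cor}

\end{document}
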